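\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxed,ruled]{algorithm2e}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\err}{\operatorname{err}}

\title{Massively Parallel Vertex Cover Beyond Graph Exponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With $n^\delta$ memory per machine, the massively parallel complexity of approximating vertex cover and matching has stood at $\tO(\sqrt{\log n})$ rounds since 2018. We give an algorithm that, for every constant $\delta>0$, computes $(2+\eps)$-approximations of minimum weight vertex cover and maximum matching in $O((\log\log n)^2)$ rounds on every graph without small dense subgraphs. The degrees and the arboricity may be polynomial in $n$. On an arbitrary graph the algorithm takes an additional $O(\log\sigma\cdot\log\log n/\sqrt{\log n})$ rounds, where $\sigma$ is the largest density of a subgraph with at most $n^{1-\delta/15}$ vertices. It works by compressing the graph spectrally into one machine.

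We also prove, unconditionally, that the standard technique has no comparable guarantee. Graph exponentiation with $\poly(\Delta)$ reads per vertex and round, with arbitrary adaptivity and pruning, needs $\Omega((\log\Delta/\log\log\Delta)^{1/3})$ rounds to approximate vertex cover on large graphs of maximum degree $\Delta$. The hard graphs have $\sigma\le 4$. The worst-case complexity on graphs with large $\sigma$ remains open.
\end{abstract}

\section{Introduction}

The Massively Parallel Computation (MPC) model describes clusters in which each machine holds a small part of the input and communication rounds are the scarce resource. For vertex cover and matching, it is well understood how to use machines with memory near-linear in the number $n$ of vertices. Round compression \cite{CLM,GGK} gives $O(\log\log n)$ rounds, and Ghaffari, Jin and Nilis \cite{GJN} extended this to minimum weight vertex cover. They also pointed to the harder case of strongly sublinear memory, where no $\poly(\log\log n)$-round algorithm is known. Finding one is a central open problem of the area \cite{GG,MPS}.

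The algorithms known for that regime let every vertex gather a carefully chosen part of its neighborhood. This paper shows that such gathering has a polylogarithmic limit. It then gives a different method, which reaches $\poly(\log\log n)$ rounds on a large class of graphs, including the ones that witness the limit.

\subsection{Model Description}

The input graph has $n$ vertices, $m$ edges and positive vertex weights. It is spread arbitrarily over machines with $O(n^\delta)$ words each, where $\delta\in(0,1)$ is a constant. In one round, each machine computes for polynomial time and then sends and receives $O(n^\delta)$ words. We ignore rounding and count a real number as one word. The \emph{total memory} is the sum over all machines. We write w.h.p.\ for probability at least $1-n^{-c}$, with $c$ any desired constant.

\subsection{State-of-the-Art}

Ghaffari and Uitto \cite{GU} and Onak \cite{Onak} obtained constant approximations of vertex cover and matching in $\tO(\sqrt{\log n})$ rounds. They sparsify a distributed algorithm, and then collect neighborhoods of the sparse graph by repeated doubling, which is called \emph{graph exponentiation}. For graphs of arboricity $\lambda$, the bound improves to $\tO(\sqrt{\log\lambda})+O(\log\log n)$ \cite{BBD,GGJ}. This is no help when the arboricity is polynomial in $n$.

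Ghaffari and Grunau \cite{GG} added adaptive pruning to exponentiation and obtained $\poly(\log\log n)$ rounds for low out-degree orientation. Mitrovi\'c, Pan and Sheu \cite{MPS} extended their method to other peeling processes with a fixed threshold. They ask for comparable progress on processes with a moving threshold, such as those for matching and vertex cover.

\medskip\noindent\textbf{A remark on lower bounds.}
The distributed lower bound of Kuhn, Moscibroda and Wattenhofer \cite{KMW} yields a conditional $\Omega(\log\log n)$ bound for component-stable algorithms \cite{GKU}. Azarmehr, Behnezhad, Ghafari and Sudan \cite{ABGS} showed that the exploration in \cite{GU} cannot be made smaller as long as it is \emph{non-adaptive}. Neither result excludes a $\poly(\log\log n)$-round algorithm that exponentiates and prunes adaptively.

\subsection{Our Contributions}

Put $\gamma=\delta/15$. The \emph{local density} of $G=(V,E)$ is
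\[
\sigma(G)=\max\Big\{1,\ \max_{U\subseteq V,\ 1\le |U|\le n^{1-\gamma}}\frac{|E[U]|}{|U|}\Big\}.
\]

\begin{theorem}\label{thm:main}
Fix $\delta,\eps\in(0,1)$. There is a randomized MPC algorithm, with $O(n^\delta)$ memory per machine and $\tO(m+n^{1+\delta})$ total memory, that w.h.p.\ computes a $(2+\eps)$-approximate minimum weight vertex cover and a $(2+\eps)$-approximate maximum cardinality matching of any graph $G$ in
\[
O\Big((\log\log n)^2+\frac{\log\sigma(G)}{\sqrt{\log n}}\cdot\log\log n\Big)
\]
rounds. The algorithm does not need to know $\sigma(G)$.
\end{theorem}

The bound is $O((\log\log n)^2)$ whenever $\sigma(G)\le 2^{\sqrt{\log n}}$, and it is always $\tO(\sqrt{\log n})$. Local density is at most the arboricity, and it can be far smaller. For instance, a random graph of degree $n^{\gamma/2}$ has $\sigma\le4$ (Observation~\ref{obs:random}). Hence so does every subgraph that an adversary picks from it, and the adversary may choose the weights as well. We know of no earlier bound below $(\log n)^{1/2-o(1)}$ for these inputs that holds for every $\delta$.

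Our second result explains why the algorithm is not based on neighborhoods alone. An \emph{$S$-exponentiation algorithm} lets each vertex, in each round, pick any $S$ vertices it has heard of and learn everything they know (Definition~\ref{def:exp}). Memory and computation are unlimited, so the model allows sparsification, doubling and arbitrary pruning.

\begin{theorem}\label{thm:lower}
Fix $c\ge1$. Let $\Delta$ be sufficiently large, and let $n$ be sufficiently large in terms of $\Delta$. Suppose that a $\Delta^c$-exponentiation algorithm finds, with probability at least $2/3$, a $(\log\Delta)^c$-approximate minimum vertex cover of every unweighted $n$-vertex graph of maximum degree at most $\Delta$. Then it takes $\Omega((\log\Delta/\log\log\Delta)^{1/3})$ rounds.
\end{theorem}

Locality \cite{KMW} gives only $\Omega(\log\log\Delta)$ in this model. Theorem~\ref{thm:lower} shows that a $\poly(\log\log n)$-round analysis of exponentiation would have to use the fact that the \emph{whole graph} is only polynomially larger than a machine. Our algorithm uses exactly this fact.

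\medskip\noindent\textbf{What remains open.}
Theorem~\ref{thm:main} does not improve the worst case over all graphs. It shows that small subgraphs of density above $2^{\sqrt{\log n}}$ are the only remaining obstacle. Theorem~\ref{thm:lower} limits a technique and is not a lower bound for MPC with $n^\delta$ memory, since its $n$ is superpolynomial in $S$. We also do not know whether its exponent can be raised to $1/2$.

\medskip\noindent\textbf{Sources of the ideas.}
The underlying primal-dual process is standard \cite{BYE,KVY,GJN}. That small-set expansion forces few large eigenvalues is due to Arora, Barak and Steurer \cite{ABS}. Lemma~\ref{lem:trace} is a version of their trace argument in which sets are measured by cardinality although the weights are arbitrary. We also use sparsified squaring, after Peng and Spielman \cite{PS}, and randomized range finding \cite{HMT}. Our hard distribution hides cheap vertices behind layers of higher degree, in the spirit of \cite{KMW,KMNT,ABGS}.

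\medskip\noindent\textbf{Roadmap.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:analysis} analyzes its memory, rounds and accuracy. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

We write $E[U]$ for the edges inside $U$, $w(U)$ for the weight of $U$, and $OPT$ for the minimum weight of a vertex cover. We order the vertices by weight, breaking ties by identifier, and denote this order by $\prec$. Logarithms are binary. We assume that $n$ is large and that $\eps\le 1/10$, and we rescale $\eps$ by a constant at the end. The norm $\|\cdot\|$ is Euclidean or spectral, and $\|\cdot\|_F$ is the Frobenius norm.

Sorting, prefix sums and broadcast take $O(1)$ rounds and linear total memory \cite{GSZ}. With them we can, in $O(1)$ rounds, sum values by key, answer a batch of lookups, and draw a batch of independent samples from explicitly stored distributions.

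Besides Chernoff bounds, we use two known results.

\begin{theorem}[Matrix Bernstein \cite{Tropp}]
Let $Z_i$ be independent symmetric random matrices of dimension at most $n$, with mean zero and $\|Z_i\|\le b$. Put $v=\|\sum_i\E Z_i^2\|$. Then $\Pr[\|\sum_i Z_i\|\ge t]\le 2n\exp\big(-\frac{t^2/2}{v+bt/3}\big)$.
\end{theorem}

\begin{theorem}[Hakimi \cite{Hak}]\label{thm:hakimi}
Let $k$ be an integer. If every vertex set $U$ of a graph spans at most $k|U|$ edges, then the graph has an orientation with all out-degrees at most $k$.
\end{theorem}

\begin{observation}\label{obs:random}
If edges appear independently, each with probability at most $p=n^{\gamma/2-1}$, then with probability $1-o(1)$ the graph and all its spanning subgraphs have $\sigma\le4$.
\end{observation}
\begin{proof}
For $u\le n^{1-\gamma}$ we have $up\le(u/n)^{1/2}$. So some set of $u$ vertices spans $4u$ edges with probability at most $(en/u)^u(eup/8)^{4u}\le(u/n)^u\le n^{-\gamma u}$. Sum over $u\geq1$.
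\end{proof}

\section{The Algorithm}\label{sec:alg}

\subsection{Centralized Algorithm}

Let $\theta_t=(1+\eps)^t/n$, and let $T=O(\log n)$ be the first $t$ with $\theta_t\ge1$. Each vertex has a \emph{freezing time} $\tau(v)$, initially $\infty$. At time $t$, the value of an edge and the load of a vertex are
\begin{equation}\label{eq:x}
x_t(uv)=\min\{w(u),w(v)\}\cdot\theta_{\min\{t,\tau(u),\tau(v)\}},\qquad y_t(v)=\sum_{e\ni v}x_t(e).
\end{equation}
We write $|x_t|=\sum_e x_t(e)$, which never decreases. Note that $y_0(v)<w(v)$, and that the load of a frozen vertex no longer changes.

The centralized algorithm goes through $t=1,\dots,T$ and freezes $v$ at the first time at which $y_t(v)\ge w(v)$. It returns the set $C$ of frozen vertices. The following lemma shows that the freezing times need only be right on average.

\begin{lemma}\label{lem:duality}
Consider any freezing times, and let $x=x_T$ and $y=y_T$. Suppose there are numbers $\err(v)\ge0$ with $\sum_v\err(v)\le\eps|x|$ such that
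\begin{enumerate}
\item[(i)] every $v\notin C$ has $y(v)<w(v)$;
\item[(ii)] every $v\in C$ has $w(v)-\err(v)\le y(v)\le(1+\eps)(w(v)+\err(v))$.
\end{enumerate}
Then $C$ is a vertex cover, and $w(C)\le(2+\eps)|x|\le(2+O(\eps))OPT$.
\end{lemma}
\begin{proof}
An edge with no frozen endpoint would have value at least the weight of its lighter endpoint, contradicting (i). By (ii), $w(C)\le\sum_v (y(v)+\err(v))\le(2+\eps)|x|$. Finally, an optimal cover $C^*$ gives $|x|\le\sum_{v\in C^*}y(v)\le(1+\eps)(OPT+\eps|x|)$.
\end{proof}

\subsection{Overview}

We simulate the centralized algorithm in \emph{phases}. During a phase the edge values grow by a factor $\Lambda$. The only information that a vertex needs at step $j$ is one coordinate of $Pg_j$. Here $P$ is a random walk matrix, fixed for the phase, and the vector $g_j$ records who has frozen so far. Sampling neighbors estimates this coordinate well, but the dependencies branch at every step. This is what limits exponentiation to $\Lambda=2^{O(\sqrt{\log n})}$.

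\medskip\noindent\textbf{Local sparsity gives low rank.}
If no small subgraph is dense, then the walk spreads quickly, and only $n^{O(\gamma)}$ eigenvalues of $P$ exceed a threshold $\lambda=(\sigma\theta_t)^{\Theta(1)}$. Up to a relative error $\lambda$, all of $Pg_j$ is therefore determined by $n^{O(\gamma)}$ coefficients.

\medskip\noindent\textbf{One machine runs the phase.}
A vertex can compute its own freezing time from these coefficients. Conversely, the coefficients of step $j$ can be estimated from a random sample of vertices whose earlier behavior is known. So a single machine, holding a fresh sample for each step, can compute the coefficients of all steps in order and then broadcast them. This permits $\Lambda=\lambda^{-1/3}$, so each phase shrinks $\log(1/(\sigma\theta_t))$ by a constant factor.

\medskip\noindent\textbf{Finding the eigenspace.}
We need a power of $P$ with exponent up to $O(\log n)$. Repeated squaring computes it in $O(\log\log n)$ rounds, and sparsifying after each squaring keeps the total memory small.

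\subsection{MPC Simulation}

The algorithm takes a parameter $\sigma\ge1$, which should be at least $\sigma(G)$. We remove this assumption in Section~\ref{sec:rounds}. Put $a=\lceil1/\gamma\rceil$ and $I_0=\lfloor\sqrt{(\delta/30)\log n}\rfloor$.

A phase starts at a time $t<T$ at which every unfrozen vertex has $y_t(v)<w(v)$. Write $\theta=\theta_t$. The phase is \emph{spectral} if $\sigma\theta\le2^{-\sqrt{\log n}}$. In that case we set
\[
\kappa=\sqrt{12\sigma\theta},\qquad \lambda=\kappa^{\gamma/(3a)},
\]
and the length $I$ of the phase is the largest integer with $(1+\eps)^I\le\lambda^{-1/3}$. Otherwise the phase is \emph{local}, and $I=I_0$. In both cases we truncate $I$ to $T-t$ and put $\Lambda=(1+\eps)^I$.

Let $H$ be the set of unfrozen vertices with $\Lambda y_t(v)\ge w(v)$. No other unfrozen vertex can reach its weight during the phase, and
\begin{equation}\label{eq:H}
w(H)\le2\Lambda|x_t|.
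\end{equation}
We use the following matrices indexed by $H$. Let $A_{uv}=\theta\min\{w(u),w(v)\}$ for $uv\in E[H]$, with all other entries zero. Let $W$ be the diagonal matrix of weights, and put
\[
P=W^{-1}A,\qquad N=W^{-1/2}AW^{-1/2}.
\]
Call a symmetric nonnegative matrix $A'$ \emph{admissible} if each row $v$ sums to at most $w(v)$. Its \emph{normalization} $W^{-1/2}A'W^{-1/2}$ then has norm at most $1$. To \emph{sample from row $v$} means to return $u$ with probability $A'_{vu}/w(v)$, and nothing with the remaining probability. The matrix $A$ is admissible.

For $u\in H$ and $0\le j\le I$, let $g_j(u)=(1+\eps)^j-(1+\eps)^i$ if $u$ froze at a step $i<j$ of this phase, and let $g_j(u)=0$ otherwise. Thus $0\le g_j\le\Lambda$. Let $d(v)$ be the part of $y_t(v)$ that comes from edges to unfrozen vertices. By \eqref{eq:x}, if $v\in H$ has not frozen before step $j$, then its load at time $t+j$ is
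\begin{equation}\label{eq:Y}
Y_j(v)=y_t(v)+\big((1+\eps)^j-1\big)d(v)-w(v)\cdot(Pg_j)(v).
\end{equation}

A \emph{trial} produces estimates $z_j$ of $Pg_j$. It freezes $v\in H$ at the first step $j\geq 1$ at which \eqref{eq:Y}, with $z_j$ in place of $Pg_j$, is at least $w(v)$. Note that $g_j$ is determined by $z_1,\dots,z_{j-1}$. The \emph{error} of the trial is
\[
\mathcal E=\sum_{j=1}^I\sum_{v\in H}w(v)\,\big|z_j(v)-(Pg_j)(v)\big|.
\]

\begin{algorithm}[H]
\caption{MPC simulation with parameter $\sigma$}\label{alg:main}
Set $t\gets0$. While $t<T$:
\begin{enumerate}
\item Compute $I$, $H$ and $A$. Run $\Theta(\log n)$ independent trials in parallel.
\item Compute the error of each trial exactly. If none has $\mathcal E\le\eps|x_t|/T$, give up. Otherwise adopt the freezing times of one that does.
\item Set $t\gets t+I$. Freeze, at time $t$, every unfrozen vertex with $y_t(v)\ge w(v)$.
\end{enumerate}
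Return the frozen vertices.
\end{algorithm}

\medskip\noindent\textbf{Trials in local phases.}
These follow \cite{GU,Onak}. For each $v\in H$ and each $j$, draw $2^{5I_0}$ independent samples from row $v$ of $A$. Let $z_j(v)$ be the average of $g_j$ over these samples, where an empty sample counts as $0$.

\medskip\noindent\textbf{Trials in spectral phases.}
Let $h'$ be the smallest power of two with $\kappa^{2ah'}\le1/n$, and put $h=ah'$. If $h'\ge2$, then $\kappa^{h}>1/n$. Also $\kappa\ge n^{-1/2}$. In either case, therefore,
\begin{equation}\label{eq:h}
h\le\frac{a\log n}{\log(1/\kappa)},\qquad\text{and hence}\qquad n^{-\gamma/(3h)}\le\lambda .
\end{equation}
We also have $\lambda\ge n^{-\gamma}$. Put $r=\lceil n^{5\gamma}\rceil$ and $q=\lceil rn^{2\gamma}\rceil$. We write $U(v)$ for row $v$ of a matrix $U$.

\begin{algorithm}[H]
\caption{One spectral trial}\label{alg:spectral}
\begin{enumerate}
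\item Compute sparse matrices $M_0\approx N$ and $M\approx N^{h'}$ by Lemma~\ref{lem:square}.
\item Draw $\Omega\in\{\pm1\}^{H\times r}$ uniformly, and compute $R=M^a\Omega/\sqrt r$.
\item Let the columns of $U$ be the left singular vectors of $R$ with squared singular value at least $n^{-\gamma}$. Compute $Z=M_0U$.
\item For each $j\in\{1,\dots,I\}$, draw $q$ independent vertices $v_{j,1},\dots,v_{j,q}$ from $H$, with probabilities proportional to $w$. Send $U(v),Z(v),w(v),y_t(v),d(v)$ to one machine for every sampled $v$.
\item That machine computes, for $j=1,\dots,I$ in order, the vector
\[
c_j=\frac{w(H)}{q}\sum_{i=1}^q\frac{g_j(v_{j,i})}{\sqrt{w(v_{j,i})}}\,Z(v_{j,i}).
\]
This defines $z_j(v)=\langle U(v),c_j\rangle/\sqrt{w(v)}$ for all $v\in H$.
\item Broadcast $c_1,\dots,c_I$. Each vertex of $H$ computes its freezing time.
\end{enumerate}
\end{algorithm}

Step 5 is well defined, because $g_j(v)$ can be computed from $c_1,\dots,c_{j-1}$ and the data sent for $v$.

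\section{Analysis}\label{sec:analysis}

We first bound the memory, then count the rounds, and finally prove the approximation guarantee.

\subsection{Memory Constraint}

\begin{lemma}[Sparse powers]\label{lem:square}
In $O(\log\log n)$ rounds and $\tO(m+n^{1+2\gamma})$ total memory, we can compute symmetric matrices $M_0$ and $M$, each with $\tO(n^{1+2\gamma})$ nonzero entries, such that w.h.p.
\[
\|M_0\|,\|M\|\le1,\qquad\|M_0-N\|\le n^{-\gamma},\qquad\|M-N^{h'}\|\le n^{-\gamma}.
\]
\end{lemma}
\begin{proof}
Let $\eta=n^{-\gamma}/(2h')$ and $q_0=\Theta(\eta^{-2}\log n)=\tO(n^{2\gamma})$. We first show how to sparsify an admissible matrix $A'$ whose rows we can sample. Each $v$ draws $q_0$ samples from its row. A sample $u\succ v$ adds $w(v)/q_0$ to the entries $(u,v)$ and $(v,u)$ of a matrix $\hat A$. A sample $u=v$ adds $w(v)/q_0$ to the entry $(v,v)$. Other samples are dropped. Then $\E\hat A=A'$.

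After normalization, the contribution of one sample has norm at most $1/q_0$, and its square is diagonal. The expected squares sum to a diagonal matrix whose entry at $v$ is
\[
\sum_u A'_{uv}\,\frac{\min\{w(u),w(v)\}}{q_0\,w(u)w(v)}\le\frac1{q_0}.
\]
By matrix Bernstein, the normalizations of $\hat A$ and $A'$ are w.h.p.\ within $\eta/2$. The sum of row $v$ of $\hat A$ consists of independent terms in $[0,w(v)/q_0]$ and has mean at most $w(v)$. So it is w.h.p.\ at most $(1+\eta/2)w(v)$. Hence $\hat A/(1+\eta/2)$ is admissible, and its normalization is within $\eta$ of that of $A'$. (If admissibility fails, we discard the trial.)

Let $A_0$ be the result of sparsifying $A$, and let $A_{i+1}$ be the result of sparsifying $A_iW^{-1}A_i$. The latter matrix is admissible, and we sample its rows by two consecutive samples from $A_i$. Its normalization is $M_i^2$, where $M_i$ is the normalization of $A_i$. Therefore
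\[
\|M_{i+1}-N^{2^{i+1}}\|\le2\|M_i-N^{2^i}\|+\eta,
\]
which gives $\|M_i-N^{2^i}\|\le2^{i+1}\eta$. Take $M=M_{\log h'}$. Each of the $1+\log h'=O(\log\log n)$ sparsifications takes $O(1)$ rounds.
\end{proof}

\begin{lemma}\label{lem:memory}
A phase takes $O(\log\log n)$ rounds, with $O(n^\delta)$ memory per machine and $\tO(m+n^{1+\delta})$ total memory.
\end{lemma}
\begin{proof}
Computing loads, and computing the error of a trial from its freezing times and estimates, are sums over edges. They take $O(1)$ rounds and $\tO(m+n)$ memory.

In a local trial, draw an arc from each vertex to each of its samples. The out-degrees are at most $2^{6I_0}$, and the estimates at $v$ depend only on the vertices reachable from $v$ by at most $I_0$ arcs. Doubling collects these balls in $O(\log I_0)$ rounds, with at most $2^{30I_0^2}\le n^\delta$ words per vertex.

In a spectral trial, Step 1 is Lemma~\ref{lem:square}. Steps 2 and 3 need $a+1$ products of a sparse matrix with a matrix of at most $r$ columns. Each takes $O(1)$ rounds and $\tO(n^{1+7\gamma})$ memory. To obtain $U$, we sum the outer products of the rows of $R$ to get the $r\times r$ matrix $R^\top R$, diagonalize it in one machine, and send the result to every row. This needs $O(n^{10\gamma})$ words per row. Step 4 sends $O(Iqr)=\tO(n^{12\gamma})$ words to one machine, and Step 6 sends $Ir$ words to each vertex. Since $\delta=15\gamma$, all of this fits.
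\end{proof}

\subsection{Round Complexity}\label{sec:rounds}

\begin{lemma}\label{lem:phases}
Algorithm~\ref{alg:main} has $O(\log\log n+\log\sigma/\sqrt{\log n})$ phases.
\end{lemma}
\begin{proof}
A spectral phase that is not truncated multiplies $\theta$ by
\[
\Lambda\ge\tfrac12(12\sigma\theta)^{-\gamma/(18a)}\ge(\sigma\theta)^{-\gamma/(20a)}.
\]
So it multiplies $\log(1/(\sigma\theta))$ by at most $1-\gamma/(20a)$, and there are $O(\log\log n)$ spectral phases. Afterwards $\log(1/\theta)\le\log\sigma+\sqrt{\log n}$. Each local phase except the last decreases this quantity by $\Omega(\sqrt{\log n})$.
\end{proof}

Since $\sigma(G)$ is unknown, we run Algorithm~\ref{alg:main} side by side for $\sigma=1,2,4,\dots,2^{\lceil\log n\rceil}$. We stop as soon as one run finishes without giving up. The next subsection shows that any such run is correct, and that the run with $\sigma(G)\le\sigma<2\sigma(G)$ finishes w.h.p. With Lemmas~\ref{lem:memory} and~\ref{lem:phases}, this gives the resource bounds of Theorem~\ref{thm:main}.

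\subsection{Approximation Ratio}

The key lemma says that the trials are accurate.

\begin{lemma}\label{lem:key}
If $\sigma\ge\sigma(G)$, then in every phase each trial has $\mathcal E\le\eps|x_t|/T$ with probability at least $1/2$.
\end{lemma}

We first derive the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:key}, a run with $\sigma\ge\sigma(G)$ w.h.p.\ never gives up. Now consider any run that finishes. Let $\err(v)$ be the total contribution of $v$ to the errors of the adopted trials. There are at most $T$ phases, so $\sum_v\err(v)\le\eps|x_T|$. We verify the hypotheses of Lemma~\ref{lem:duality}.

Condition (i) is enforced by Step 3. For (ii), suppose first that $v$ freezes at step $j$ of a trial. Its final load is $Y_j(v)$, which is at least $w(v)-\err(v)$. Since $v$ did not freeze earlier, $Y_{j-1}(v)\le w(v)+\err(v)$. Also $Y_j(v)\le(1+\eps)Y_{j-1}(v)$, because no edge value grows faster. Suppose instead that $v$ freezes in Step 3. Then $v\in H$ and its last estimate was below $w(v)$, so its load lies between $w(v)$ and $w(v)+\err(v)$. Thus Lemma~\ref{lem:duality} gives the vertex cover guarantee.

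For matching, use unit weights and let $\nu$ be the maximum matching size. Divide $x=x_T$ by $1+\eps$, so that the load of each $v$ is at most $1+\err(v)$. Then divide each edge by the maximum of $1$ and the loads of its endpoints. This loses at most $\sum_v\err(v)$ and yields a fractional matching $x'$. As $(2+\eps)|x|\ge|C|\ge\nu$, we get $|x'|\ge(\frac1{1+\eps}-\eps)|x|\ge\nu/3$.

Mark each edge $e$ independently with probability $x'(e)/4$, and keep the marked edges that touch no other marked edge. The expected size of this matching is at least $|x'|/8\ge\nu/24$, and its size never exceeds $\nu$. So the best of $O(\log n)$ parallel attempts w.h.p.\ has size at least $\nu/48$. Now repeat the whole procedure on the edges between unmatched vertices, whose local density is no larger. If $\mathcal M$ is the current matching, these edges contain a matching of size $\nu-2|\mathcal M|$. Each repetition therefore shrinks this gap by a constant factor, and $O(\log(1/\eps))$ repetitions give a $(2+\eps)$-approximation.
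\end{proof}

It remains to prove Lemma~\ref{lem:key}. In the next two lemmas we fix a spectral phase with $\sigma\ge\sigma(G)$.

\begin{lemma}[Trace bound]\label{lem:trace}
$\tr N^{2h}\le66\,h\,n^{\gamma}$.
\end{lemma}
\begin{proof}
Put $s=n^{1-\gamma}$. For $v\in H$, let $G_v$ consist of the edges of $G[H]$ that have an endpoint $u\succeq v$. Let $A_v$, $P_v$ and $N_v$ be the restrictions of our matrices to these edges.

The trace is a sum of nonnegative terms, one for each closed walk of length $2h$. Given such a walk, take the heavier endpoint of each of its edges, and let $v$ be the lightest of these endpoints. The walk lies in $G_v$ and can be rotated to start at $v$. Hence
\begin{equation}\label{eq:rotate}
\tr N^{2h}\le2h\sum_{v\in H}(N_v^{2h})_{vv}.
\end{equation}

Fix $v$. Write $\langle f,g\rangle_w=\sum_uw(u)f(u)g(u)$, with norm $\|\cdot\|_w$. Let $p_i=P_v^i\mathbf 1_v/w(v)$. These functions are nonnegative, and admissibility gives $\sum_uw(u)p_i(u)\le1$. Put $\phi_i=w(v)\|p_i\|_w^2$, so that $\phi_0=1$ and $\phi_h=(N_v^{2h})_{vv}$.

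Fix $i$, and let $\zeta=4/(s\,w(v))$. Let $B$ be the set of vertices where $p_i>\zeta$ or $p_{i+1}>\zeta$. Then $w(B)\le2/\zeta$, so $X=\{u\in B:u\succeq v\}$ has at most $s/2$ vertices. Every edge of $G_v[B]$ touches $X$.

\emph{The graph $G_v[B]$ is sparse, even if $B$ is large.} Take $B'\subseteq B$ and put $X'=B'\cap X$. If $X'$ is empty, then $B'$ spans no edge. Otherwise, split $B'\setminus X'$ into at most $|B'|/|X'|$ groups of size at most $|X'|$, using one empty group if $B'=X'$. Every edge inside $B'$ lies in the union of $X'$ and one group. Such a union has at most $2|X'|\le s$ vertices, so it spans at most $2\sigma|X'|$ edges. Thus $B'$ spans at most $2\sigma|B'|$ edges. By Theorem~\ref{thm:hakimi}, we can orient $G_v[B]$ with out-degrees at most $3\sigma$.

Let $f,g\ge0$ be supported on $B$. We apply Cauchy--Schwarz, using $A_{uu'}\le\theta w(u)$ at the tail of each arc and admissibility at its head:
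\[
\sum_{u\to u'}A_{uu'}f(u)g(u')\le\Big(\sum_{u\to u'}A_{uu'}f(u)^2\Big)^{1/2}\Big(\sum_{u\to u'}A_{uu'}g(u')^2\Big)^{1/2}\le\sqrt{3\sigma\theta}\,\|f\|_w\|g\|_w .
\]
Adding the same bound with $f$ and $g$ exchanged gives $\langle f,P_vg\rangle_w\le\kappa\|f\|_w\|g\|_w$.

\emph{The walk spreads.} In $\|p_{i+1}\|_w^2=\langle p_{i+1},P_vp_i\rangle_w$, split both functions into their parts on and off $B$. Off $B$ both are at most $\zeta$, so the terms involving those parts contribute at most $2\zeta$. Therefore
\[
\phi_{i+1}\le\kappa\sqrt{\phi_i\phi_{i+1}}+8/s,\qquad\text{and so}\qquad\phi_{i+1}\le\kappa^2\phi_i+16/s .
\]
As $\kappa^2\le1/2$, this yields $\phi_h\le\kappa^{2h}+32/s\le1/n+32/s$. Substitute into \eqref{eq:rotate}.
\end{proof}

\begin{lemma}[Low rank]\label{lem:range}
With probability $1-o(1)$, we have $\|(\mathrm{Id}-UU^\top)N\|\le\lambda$.
\end{lemma}
\begin{proof}
Assume that the conclusions of Lemma~\ref{lem:square} hold, and put $F=M^a$. By Weyl's inequality, the $i$-th singular value of $M$ exceeds that of $N^{h'}$ by at most $n^{-\gamma}$. Since $a\gamma\ge1$, Lemma~\ref{lem:trace} gives
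\[
\|F\|_F^2=\tr M^{2a}\le4^a\big(\tr N^{2h}+n\cdot n^{-2a\gamma}\big)=\tO(n^\gamma).
\]
The matrix $RR^\top$ is the average of $r$ independent copies of $F\omega\omega^\top F$, where $\omega$ is a random sign vector. Its mean is $F^2$, and
\[
\E\|RR^\top-F^2\|_F^2\le\frac{\E\|F\omega\|^4}{r}\le\frac{3\|F\|_F^4}{r}=\tO(n^{-3\gamma}).
\]
By Markov's inequality, $\|RR^\top-F^2\|\le n^{-\gamma}$ with probability $1-o(1)$.

Let $f$ be a unit vector orthogonal to the columns of $U$. Then $f^\top RR^\top f\le n^{-\gamma}$, so $\|Ff\|^2\le2n^{-\gamma}$. Moreover, $\|F-N^h\|\le an^{-\gamma}$. Hence $\|N^hf\|\le n^{-\gamma/3}$. Jensen's inequality in an eigenbasis of $N$ gives $\|Nf\|^h\le\|N^hf\|$. So $\|Nf\|\le\lambda$ by \eqref{eq:h}, and the claim follows because $N$ is symmetric.
\end{proof}

\medskip\noindent\textbf{Reminder of Lemma~\ref{lem:key}.} \emph{If $\sigma\ge\sigma(G)$, then each trial has $\mathcal E\le\eps|x_t|/T$ with probability at least $1/2$.}

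\begin{proof}
We show that, for each $j$,
\begin{equation}\label{eq:step}
\E\sum_{v\in H}w(v)|z_j(v)-(Pg_j)(v)|\le\frac{\eps}{8\Lambda T^2}\,w(H).
\end{equation}
In a spectral trial, this expectation is conditional on the conclusions of Lemmas~\ref{lem:square} and~\ref{lem:range}. Together with \eqref{eq:H} and $I\le T$, inequality \eqref{eq:step} gives $\E\mathcal E\le\eps|x_t|/(4T)$, and Markov's inequality finishes the proof.

In both kinds of trial, the samples of step $j$ are independent of $g_j$, so we may treat $g_j$ as fixed. In a local trial, $z_j(v)$ is an unbiased average of $2^{5I_0}$ values in $[0,\Lambda]$. Its expected absolute error is at most $\Lambda2^{-5I_0/2}\le2^{-I_0/2}/\Lambda$, since $\Lambda\le2^{I_0}$. This implies \eqref{eq:step}.

In a spectral trial, let $f=W^{1/2}g_j$. Then $\|f\|\le\Lambda\sqrt{w(H)}$, $W^{1/2}Pg_j=Nf$ and $W^{1/2}z_j=Uc_j$. The mean of $c_j$ is $Z^\top f=U^\top M_0f$. As $\|Z\|_F^2\le r$,
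\[
\E\|c_j-Z^\top f\|^2\le\frac{w(H)}{q}\sum_{v\in H}g_j(v)^2\|Z(v)\|^2\le\Lambda^2w(H)\,n^{-2\gamma}.
\]
We decompose
\[
Uc_j-Nf=U(c_j-Z^\top f)+UU^\top(M_0-N)f-(\mathrm{Id}-UU^\top)Nf .
\]
Since $n^{-\gamma}\le\lambda$, each of the three terms has expected norm at most $\lambda\Lambda\sqrt{w(H)}$. By Cauchy--Schwarz, the left side of \eqref{eq:step} is at most $3\lambda\Lambda w(H)\le3\lambda^{1/3}w(H)/\Lambda$. Finally, $\lambda=2^{-\Omega(\sqrt{\log n})}$ in a spectral phase, so \eqref{eq:step} holds.
\end{proof}

\section{A Lower Bound for Graph Exponentiation}\label{sec:lower}

The notation of this section is independent of Sections~\ref{sec:alg} and~\ref{sec:analysis}.

\begin{definition}\label{def:exp}
In an \emph{$S$-exponentiation algorithm}, the vertices have identifiers $1,\dots,n$, know $n$ and $\Delta$, and share a random string. After $t$ rounds, vertex $v$ knows the adjacency lists of a set $K_t(v)$, where $K_0(v)=\{v\}$. In round $t+1$, it selects at most $S$ vertices $u_1,u_2,\dots$ that occur in these lists, as an arbitrary function of its knowledge. Then $K_{t+1}(v)=K_t(v)\cup\bigcup_iK_t(u_i)$. After the last round, $v$ decides from its knowledge whether to join the cover.
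\end{definition}

The set $K_t(v)$ is connected, has at most $(S+1)^t$ vertices, and lies within distance $2^t-1$ of $v$. We put $S=\lfloor\Delta^c\rfloor$ and $\alpha=(\log\Delta)^c$.

\subsection{The Hard Distribution}

Let $\rho=\lceil40\alpha\log\Delta\rceil$. Let $k$ be the largest integer with $4\rho^{k+1}\le\Delta$, and put $D=\rho^k$. Thus $k=\Theta(\log\Delta/\log\log\Delta)$. A random \emph{level} $\ell\in\{1,\dots,k\}$ has $\Pr[\ell\le j]=\rho^{j-k}$, and we write $p_j=\Pr[\ell=j]$.

There are \emph{classes} $0,\dots,k$, with masses $\pi_0=1$ and $\pi_i=2/\rho$ for $i\ge1$. Their sum is $\Pi\le2$. We define $m_{ij}$, the expected number of class-$j$ neighbors of a class-$i$ vertex, as follows.
\begin{itemize}
\item If $j\ge i+2$ or $(i,j)=(0,1)$, then $m_{ij}=Dp_j$ and $m_{ji}=\pi_im_{ij}/\pi_j$.
\item For $1\le i<k$, the entry $m_{ii}$ is chosen so that $\sum_jm_{ij}=D$.
\item All other entries are zero.
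\end{itemize}
For $2\le i<k$, the entries to the right of the diagonal sum to $D(1-\rho^{i+1-k})$. Those to the left sum to at most $Dp_i\Pi\rho/2\le D\rho^{i+1-k}$. So $m_{ii}\ge0$. Similarly, $m_{11}=\rho^2/2$. Row $0$ sums to $D$, and row $k$ sums to some $D'\le\rho D$.

Give each of $n$ vertices class $i$ independently with probability $\pi_i/\Pi$. Join two vertices of classes $i$ and $j$ independently with probability $m_{ij}\Pi/(\pi_jn)$, which is symmetric in $i$ and $j$. Finally, delete all edges at vertices of degree above $\Delta$, and call the result $G$. The edge probabilities are at most $\Delta^2/n$. So Observation~\ref{obs:random} shows that $\sigma(G)\le4$ with probability $1-o(1)$ once $n\ge\Delta^{4/\gamma}$.

\begin{observation}\label{obs:gap}
With probability tending to $1$ as $n\to\infty$, the following hold. If $n_0$ is the size of class $0$, then $\alpha\cdot OPT\le0.06\,n_0$. Every vertex cover of $G$ contains at least $95\%$ of class $1$.
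\end{observation}
\begin{proof}
Class $0$ is independent, and the other classes have total mass $2k/\rho\le1/(20\alpha)$. Before the deletions, class $1$ induces an Erd\H{o}s--R\'enyi graph of expected degree about $\rho^2/2$. By the first moment method, it has no independent set containing $1\%$ of its vertices. Only an $e^{-\Omega(\Delta)}$ fraction of class $1$ has degree above $\Delta$.
\end{proof}

\noindent\textbf{The tree.}
As $n\to\infty$, a ball of fixed radius around a random vertex converges in total variation, before the deletions, to a branching process. In this process a class-$i$ vertex has $\mathrm{Poisson}(m_{ij})$ children of class $j$, and identifiers are independent and uniform. For $T\le k$, the ball of radius $2^T$ contains a vertex of degree above $\Delta$ with probability at most $\Delta^{2^T+2}e^{-\Omega(\Delta)}$, which is negligible. It therefore suffices to study a $T$-round algorithm on this tree. We fix its random string, and extend it arbitrarily to the negligible event that identifiers collide.

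We generate the tree as follows. Each potential vertex $z$ has independent \emph{variables}: a level $\ell(z)$, an auxiliary random number, two Poisson counts with means $D$ and $D'$, and identifiers for its potential children. If the parent of $z$ has class $i$, then the class $\chi(z)$ is given by this rule.
\begin{itemize}
\item If $\ell(z)\ge i+2$, then $\chi(z)=\ell(z)$.
\item Otherwise $\chi(z)$ is drawn from $\{0,\dots,\min\{i+1,k\}\}$ with probabilities proportional to $m_{ij}$. This draw uses the auxiliary number only, and not $\ell(z)$.
\end{itemize}
The number of children of $z$ is the second count if $\chi(z)=k$, and the first count otherwise. By the definition of $m_{ij}$, this gives the right distribution. In particular, an adjacency list depends on the class only through whether it equals $k$.

When we couple two such trees with the same auxiliary numbers, we call $z$ a \emph{mismatch} if its two classes differ. The rule gives the following fact.
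\begin{quote}
$(\star)$ Suppose both classes of the parent of $z$ are at most $j$, and the two levels of $z$ are either equal or both at most $j+1$. If $z$ is a mismatch, then both its classes are at most $j+1$.
\end{quote}
Indeed, a common level of at least $j+2$ would be the class of $z$ in both trees. In the remaining case, the rule gives classes at most $j+1$.

\subsection{Exploration Finds No Long Low Path}

Fix an integer $b\ge2$, and put $j_t=k-1-t(3b+1)$. A \emph{$t$-low path} is a path of $b$ vertices, directed away from the root, whose classes are all at most $j_t$.

\begin{lemma}\label{lem:low}
Let $j_t\ge1$. Let $X$ be a finite subtree containing the root, and condition on the class of the root and on all variables of $X$. Let $u$ be a vertex of $X$ or a child of one. Then $K_t(u)\setminus X$ contains a $t$-low path with probability at most
\[
\beta_t=t\,(S+1)^t\rho^{-b(b-1)}.
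\]
\end{lemma}
\begin{proof}
We use induction on $t$. The case $t=0$ is trivial, since $b\ge2$. For the step, put $K=K_{t+1}(u)$ and $X'=X\cup K_t(u)$.

\emph{Low paths at most double in length.} The set $X'$ is a subtree containing the root. The event that it equals a given set is determined by the variables of that set. So after conditioning on $X'$ and its variables, all other variables keep their distribution, and the vertices $u_i$ selected by $u$ are fixed. Apply the induction hypothesis to $(X,u)$ and to each $(X',u_i)$. Except with probability $(S+1)\beta_t$, there is no $t$-low path in $K_t(u)\setminus X$ or in any $K_t(u_i)\setminus X'$. Call this event $\mathcal G$.

Every vertex of $K$ lies, together with all its ancestors, in $X'$ or in one set $X'\cup K_t(u_i)$. So a downward path in $K\setminus X$ consists of a piece in $K_t(u)\setminus X$ followed by a piece in one $K_t(u_i)\setminus X'$. Hence, on $\mathcal G$, the set $K\setminus X$ has no downward path of $2b$ vertices whose classes are all at most $j_t$.

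\emph{Lower levels are invisible.} Let $j^*=j_t-2b$. Build a second tree as follows. For every $z\notin X$ with $\ell(z)\le j^*$, resample the level conditioned on being at most $j^*$. Keep all other variables.

Suppose $z\in K$ is a mismatch, and let $z_1,\dots,z_i=z$ be the maximal downward path of mismatches ending at $z$. It lies in $K\setminus X$. The parent of $z_1$ has the same class in both trees. So the level of $z_1$ was resampled, and one of its two levels exceeds that class by at least $2$. Both classes of $z_1$ are therefore at most $j^*$. By $(\star)$, both classes of $z_{i'}$ are at most $j^*+i'-1$ for each $i'\le i$.

On $\mathcal G$ this forces $i<2b$, so both classes of $z$ are below $k$. Thus all adjacency lists in $K$ agree in the two trees. The algorithm then behaves identically, and the set $K'$ that it explores in the second tree equals $K$.

\emph{A union bound.} By the rule, the level of a vertex is at most the maximum of its own class and its parent's class plus one. So the last $b-1$ vertices of a $(t+1)$-low path have levels at most $j_{t+1}+1=j^*-b$.

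Condition on the second tree, which fixes $K'$. The original levels outside $X$ are then independent, and each is at most $j^*-b$ with probability at most $\rho^{-b}$. A downward path of $b$ vertices is determined by its last vertex, so $K'$ contains at most $(S+1)^{t+1}$ of them. The total failure probability is at most
\[
(S+1)\beta_t+(S+1)^{t+1}\rho^{-b(b-1)}=\beta_{t+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T=\lfloor c'k^{1/3}\rfloor$ for a small constant $c'=c'(c)>0$, and suppose the algorithm takes at most $T$ rounds. Since $\log(S+1)=O(k\log\rho)$, some $b=O(\sqrt{Tk})$ makes $\beta_T\le0.01$. For small enough $c'$ we have $(T+1)(3b+1)\le k-2$, and so $j_T\ge b+1$.

Couple a tree whose root has class $0$ with one whose root has class $1$, using the same variables. The mismatches form a subtree containing the root. By $(\star)$, a mismatch at depth $i$ has both classes at most $i+1$.

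Apply Lemma~\ref{lem:low} to the first tree, with $X$ consisting of the root. With probability at least $0.99$, the root's knowledge contains no $T$-low path below the root. It then contains no mismatch at depth $b$ or more, so all its mismatches have both classes below $k$. In that case the root sees the same lists in both trees and makes the same decision.

Let $a_i$ be the probability that a random vertex of class $i$ in $G$ joins the cover. For large $\Delta$ and $n$, the coupling gives $|a_0-a_1|\le0.02$. The algorithm succeeds with probability at least $2/3$, so Observation~\ref{obs:gap} gives
\[
a_1\ge\tfrac23\cdot0.95-o(1)>0.6\qquad\text{and}\qquad a_0\le\tfrac13+0.06+o(1)<0.4 .
\]
This is a contradiction.
\end{proof}

\end{document}
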